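\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Constraints and large girth without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Kun's deterministic Sparse
Incomparability Lemma: an instance of a Constraint Satisfaction Problem can
be turned in polynomial time into an equivalent instance of large girth.
This is the step that makes the equivalence of CSP and MMSNP deterministic.
The proof uses no expander graphs and no eigenvalues. It consists of two
greedy arguments and one application of Chebyshev's inequality to the lines
of an affine plane.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os \cite{E} proved that graphs of large girth can have large chromatic
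number, and Erd\H os and Hajnal \cite{EH} extended this to hypergraphs. The
Sparse Incomparability Lemma is the corresponding statement for
homomorphisms: every structure has a preimage of large girth that maps to the
same small targets. Probabilistic proofs are due to Ne\v{s}et\v{r}il and
R\"odl \cite{NR} and Ne\v{s}et\v{r}il and Zhu \cite{NZ} for graphs, and to
Feder and Vardi \cite{FV} for relational structures. Matou\v{s}ek and
Ne\v{s}et\v{r}il found a deterministic construction for graphs (see the
accounts in \cite{K,KN}), and Kun \cite{K} settled the general case. The
purpose of this paper is a simpler proof of his theorem.

\begin{theorem}[Algorithm; Kun]\label{main}
Fix positive integers $t,k$ and a finite relational type $\tau$. There is a
deterministic polynomial time algorithm which, given a structure ${\bf S}$ of
type $\tau$, outputs a structure ${\bf S'}$ of type $\tau$ and girth $>k$
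such that ${\bf S'}\to{\bf S}$, and
\[
{\bf S}\to{\bf T}\iff{\bf S'}\to{\bf T}
\]
for every structure ${\bf T}$ of type $\tau$ with fewer than $t$ elements.
\end{theorem}

The original application concerns the class Monotone Monadic Strict NP
(MMSNP). Theorem~\ref{main} removes the randomness from a reduction of Feder
and Vardi, with the following result.

\begin{theorem}[Feder and Vardi; Kun]\label{mmsnp}
Every MMSNP language is polynomial time equivalent to $CSP(\mathcal T)$ for
some finite set $\mathcal T$ of finite structures of a common type.
\end{theorem}

The complexity dichotomy for MMSNP has since been proved by a route that
avoids Theorem~\ref{main} \cite{BMM}. The theorem itself remains in use, see
for example \cite{BBN}, and we know of no proof of it other than Kun's.

That proof builds expander relations of large girth. It takes explicit
expander graphs, passes to the relation formed by their walks, and combines
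this with a small random structure by a \emph{twisted product}. One has to
show that walks and twisted products preserve expansion. One also has to find
a twisted product of large girth, which is done by a sequence of
transpositions and an analysis of their effect on the shortest cycles.

We work with a weaker object. A \emph{net} is a sparse relation of large
girth that meets every product of dense sets. Definition~\ref{net} gives the
exact requirements in terms of a size parameter $a$.

\begin{theorem}[Algorithm]\label{nets}
Fix the arity $r$ and the integers $k,t$. Given $n$, one can construct an
$a$-net with $a\ge n$ in time polynomial in $n$.
\end{theorem}

Two observations make the proof short. First, copies of a net can be attached
to a set greedily, by identifying only elements that are far apart. No short
cycle ever appears, and the few elements that cannot be attached are thrown
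away. Second, attaching copies of a net to the lines in a few directions of an
affine plane gives a net whose size is squared. The losses in density are
summable, so we may start from a net of constant size and square repeatedly.
We do not recover Kun's bounded degree expander relations, which
Theorem~\ref{main} turns out not to need.

Several ingredients come from earlier work. Placing a copy of one structure
over each tuple of ${\bf S}$, and decoding by the most frequent value on each
fibre, is the plan of \cite{K}. Our Lemma~\ref{glue} is a greedy, lossy
substitute for his twisted product. Lemma~\ref{start} is a form of the
Erd\H os--Hajnal theorem, proved here by the usual greedy covering argument
\cite{L}. Keeping the girth large by joining distant points goes back to
Erd\H os and Sachs \cite{ES}. The estimate for lines is the pairwise
independent sampling of Chor and Goldreich \cite{CG}. Growing a large
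pseudorandom object from one of constant size is familiar from the zig-zag
construction \cite{RVW}, where affine planes also appear.

Section 2 fixes the notation. Section 3 introduces nets and the gluing
procedure, and Section 4 proves Theorem~\ref{nets}. Theorems~\ref{main}
and~\ref{mmsnp} are derived in Section 5.

\section{Definitions and notation}

All structures are finite, and ${\bf A}$ has base set $A$. We write
${\bf A}\to{\bf B}$ if there is a homomorphism, that is, a map $A\to B$
sending $R({\bf A})$ into $R({\bf B})$ for every relational symbol $R$. The
language $CSP(\mathcal T)$ consists of the structures that have a
homomorphism to some member of $\mathcal T$.

The \emph{incidence graph} of ${\bf A}$ is the bipartite multigraph with a
node for each element and a node for each pair $(R,u)$ with
$u\in R({\bf A})$. The latter node is joined by one edge to each coordinate
of $u$. The \emph{degree} of an element is its degree in this graph, and
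$\Delta({\bf A})$ is the maximal degree. The \emph{distance} of two elements
is half their distance in this graph. The \emph{girth} of ${\bf A}$ is half
the length of a shortest cycle, or $\infty$ if there is none. A double edge
counts as a cycle, so a tuple with a repeated coordinate gives girth $1$.
This agrees with the girth used in \cite{K}. We need three simple facts.

\begin{enumerate}
\item[(F1)] Girth $>k$ is preserved if we identify two elements at distance
$>k$, or add a tuple whose coordinates are pairwise at distance $>k$. Indeed,
any new cycle contains an old path between two of these elements.

\item[(F2)] Deleting tuples, dropping coordinates, and uniting relations of
the same arity neither decrease the girth nor increase a degree. Indeed, the
new incidence graph embeds in the old one.

\item[(F3)] If all arities are at most $r$ and all degrees are at most
$D\ge1$, then at most $(1+(r-1)D)^k\le(rD)^k$ elements lie within distance
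$k$ of a given element.
\end{enumerate}

A \emph{box} is a product $B=B_1\times\dots\times B_r$, and the sets $B_i$
are its \emph{sides}. A relation \emph{$\delta$-hits} $B$ if it meets
$X_1\times\dots\times X_r$ whenever $X_i\subseteq B_i$ and
$|X_i|\ge\delta|B_i|$ for all $i$.

\section{Nets and greedy gluing}

Fix positive integers $r,k,t$. Throughout, $a$ is a power of two and
\[
a\ge(r+3)(2t)^r,\qquad q=a^{7k+1}.
\]
Let $a_0$ be the least such $a$. Since $a>r$, fact (F3) gives the following
for structures of arity at most $r$.

\begin{enumerate}
\item[$(*)$] If all degrees are at most $a^6$, then at most
$(ra^6)^k\le q/a$ elements lie within distance $k$ of a given element.
\end{enumerate}

\begin{definition}\label{net}
Let $V_1,\dots,V_r$ be disjoint sets of size $q$. A relation
$N\subseteq V_1\times\dots\times V_r$ is an \emph{$a$-net} if it has girth
$>k$ and maximal degree at most $a^3$, and it $(\frac1t-\frac3a)$-hits
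$V_1\times\dots\times V_r$.
\end{definition}

The next lemma lets one net serve many overlapping boxes at once. The sides
of a box need not be disjoint here, and may even coincide.

\begin{lemma}[Algorithm]\label{glue}
Suppose we are given an $a$-net and boxes $B^1,\dots,B^m\subseteq V^r$ with
sides of size $q$, such that for each $v\in V$ there are at most $a^3$ pairs
$(j,i)$ with $v\in B^j_i$. Then we can construct, in time polynomial in
$|V|$, $m$ and $q$, relations $E^j\subseteq B^j$ such that
\begin{enumerate}
\item the structure $(V;E^1,\dots,E^m)$ has girth $>k$ and maximal degree at
most $a^6$;
\item $E^j$ $(\frac1t-\frac2a)$-hits $B^j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the disjoint union of the bare set $V$ and $m$ copies
$N^j\subseteq V^j_1\times\dots\times V^j_r$ of the net. Go through the
elements of the copies one at a time. On reaching $x\in V^j_i$, look for a
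point $v\in B^j_i$ that has not yet been identified with an element of
$V^j_i$ and is at distance $>k$ from $x$ in the current structure. If there
is one, identify $x$ with $v$. Otherwise skip $x$. At the end delete the
skipped elements and the tuples containing them, and let $E^j$ be what
remains of $N^j$. This takes one breadth first search per element.

By (F1) and (F2) the girth is always $>k$. A point of $V$ absorbs at most
$a^3$ elements, each of degree at most $a^3$, so all degrees are always at
most $a^6$. This proves (1).

For each $(j,i)$, all but at most $q/a$ points of $B^j_i$ get identified with
elements of $V^j_i$. This is clear if no element of $V^j_i$ was skipped. If
some $x\in V^j_i$ was skipped, then all points of $B^j_i$ still available at
that moment were within distance $k$ of $x$, and $(*)$ applies.

Now let $X_i\subseteq B^j_i$ have size at least $(\frac1t-\frac2a)q$ for
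$i=1,\dots,r$. Then at least $(\frac1t-\frac3a)q$ elements of $V^j_i$ were
identified with points of $X_i$. The net $N^j$ has a tuple consisting of such
elements, and it survives as a tuple of $E^j$ in
$X_1\times\dots\times X_r$. This proves (2).
\end{proof}

\section{Construction of nets with large girth}

We begin with existence. The following lemma will be used only for the
constant $a=a_0$, so its running time is irrelevant.

\begin{lemma}\label{start}
An $a$-net exists.
\end{lemma}

\begin{proof}
Take disjoint sets $V_1,\dots,V_r$ of size $q$. Call a box in
$V_1\times\dots\times V_r$ \emph{large} if its sides have size at least
$(\frac1t-\frac3a)q$. There are at most $2^{rq}$ large boxes. Starting from
the empty relation, we add at most $a^2q$ tuples one by one. Each will be
\emph{admissible}: its coordinates have degree $<a^3$ and are pairwise at
distance $>k$. Thus the degrees stay at most $a^3$, and by (F1) the girth
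stays $>k$.

Before each step, fewer than $q/a$ elements of each $V_i$ have degree $a^3$.
Choose the coordinates of an admissible tuple in a given large box in turn.
Each must avoid these elements and, by $(*)$, at most $(r-1)q/a$ elements
close to the earlier coordinates. This leaves at least
$(\frac1t-\frac{r+3}a)q\ge\frac q{2t}$ choices each time. So every large box
contains at least $(2t)^{-r}q^r$ admissible tuples.

There are only $q^r$ tuples in all. By averaging, some admissible tuple lies
in at least a $(2t)^{-r}$ fraction of the large boxes not yet met. Add this
tuple, and stop when all large boxes are met. This happens within $a^2q$
steps, because
\[
2^{rq}\bigl(1-(2t)^{-r}\bigr)^{a^2q}\le 2^{rq}e^{-rq}<1. \qedhere
\]
\end{proof}

\begin{lemma}[Algorithm]\label{square}
From an $a$-net one can construct an $a^2$-net in time polynomial in $q$.
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the field with $q$ elements, which can be built in time
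polynomial in $q$. Choose $a^3$ elements of $\mathbb F$, and let $\mathcal L$
be the set of the $a^3q$ lines $y=\alpha x+\beta$ in $\mathbb F^2$ whose
slope $\alpha$ is one of them. Let $V$ be the union of $r$ disjoint copies
$W_1,\dots,W_r$ of $\mathbb F^2$. For $\ell\in\mathcal L$, let $B^\ell$ be
the box whose $i$th side is the copy of $\ell$ in $W_i$. Every point lies in
exactly $a^3$ sides, so Lemma~\ref{glue} provides relations
$E^\ell\subseteq B^\ell$. We show that their union $E$ is an $a^2$-net.

We have $|W_i|=q^2=(a^2)^{7k+1}$. By (F2), $E$ has girth $>k$ and maximal
degree at most $a^6=(a^2)^3$. It remains to show that $E$ meets
$X_1\times\dots\times X_r$ when $X_i\subseteq W_i$ and
$|X_i|\ge(\frac1t-\frac3{a^2})q^2$. Since $a\ge3$, such sets satisfy
$|X_i|\ge(\frac1t-\frac1a)q^2$.

Regard $X_i$ as a subset of $\mathbb F^2$, and call a line $\ell$ \emph{bad
for $i$} if $|X_i\cap\ell|<(\frac1t-\frac2a)q$. Choose $\ell$ uniformly among
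all $q^2$ lines $y=\alpha x+\beta$. The values $\alpha x+\beta$ for
$x\in\mathbb F$ are uniform and pairwise independent. Hence $|X_i\cap\ell|$
is a sum of $q$ pairwise independent indicators, with mean
$|X_i|/q\ge(\frac1t-\frac1a)q$ and variance at most $q$. By Chebyshev's
inequality, at most
\[
q^2\cdot\frac{q}{(q/a)^2}=a^2q
\]
of these lines are bad for $i$. As $ra^2q<a^3q=|\mathcal L|$, some
$\ell\in\mathcal L$ is bad for no $i$. By Lemma~\ref{glue}(2), $E^\ell$ meets
$X_1\times\dots\times X_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nets}]
Start with the $a_0$-net of Lemma~\ref{start}, and apply Lemma~\ref{square}
as long as $a<n$. There are at most $n$ rounds, and throughout
$a\le\max\{a_0,n^2\}$. So $q$, and with it the total running time, is
polynomial in $n$.
\end{proof}

\section{Large girth, CSP and MMSNP}

One more use of the gluing lemma gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
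Let $r$ be an upper bound for the arities in $\tau$. Construct an $a$-net
with $a\ge\Delta({\bf S})$ by Theorem~\ref{nets}. The base set of ${\bf S'}$
is $S'=S\times\{1,\dots,q\}$, and we write
$F_v=\{v\}\times\{1,\dots,q\}$ for $v\in S$.

For every $R\in\tau$ and $u=(u_1,\dots,u_p)\in R({\bf S})$, put $u_i=u_p$ for
$p<i\le r$ and form the box
\[
B^{R,u}=F_{u_1}\times\dots\times F_{u_r}.
\]
A point of $S'$ lies in at most $r\Delta({\bf S})\le a^3$ sides, counted with
multiplicity. So Lemma~\ref{glue} provides relations
$E^{R,u}\subseteq B^{R,u}$ in polynomial time. Let $R({\bf S'})$ consist of
the tuples of all the relations $E^{R,u}$, $u\in R({\bf S})$, cut down to
their first $p$ coordinates.

By Lemma~\ref{glue}(1) and (F2), ${\bf S'}$ has girth $>k$. The projection
$S'\to S$ is a homomorphism, so ${\bf S}\to{\bf T}$ implies
${\bf S'}\to{\bf T}$.

Conversely, let $\varphi:{\bf S'}\to{\bf T}$ be a homomorphism with $|T|<t$.
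For $v\in S$ let $\psi(v)$ be a most frequent value of $\varphi$ on $F_v$.
The set $X_v=F_v\cap\varphi^{-1}(\psi(v))$ has size at least $q/t$. Let
$u=(u_1,\dots,u_p)\in R({\bf S})$. By Lemma~\ref{glue}(2), $E^{R,u}$ contains
a tuple $(x_1,\dots,x_r)$ with $x_i\in X_{u_i}$ for all $i$. Then
$(x_1,\dots,x_p)\in R({\bf S'})$, and therefore
\[
(\psi(u_1),\dots,\psi(u_p))=(\varphi(x_1),\dots,\varphi(x_p))\in R({\bf T}).
\]
Thus $\psi$ is a homomorphism ${\bf S}\to{\bf T}$.
\end{proof}

For the application to MMSNP we quote, as \cite{K} does, the deterministic
part of the Feder--Vardi reduction. Another proof of it is given in
\cite{KN}.

\begin{theorem}[Feder and Vardi \cite{FV}]\label{fv}
For each MMSNP language $L$ there are an integer $k$ and a finite set
$\mathcal T$ of finite structures of a common type such that $L$ reduces in
polynomial time to $CSP(\mathcal T)$, and the restriction of
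$CSP(\mathcal T)$ to inputs of girth $>k$ reduces in polynomial time to $L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mmsnp}]
Take $k$ and $\mathcal T$ from Theorem~\ref{fv}, and let $t$ exceed the size
of every member of $\mathcal T$. Theorem~\ref{main} reduces $CSP(\mathcal T)$
to its restriction to inputs of girth $>k$, and hence to $L$. The reduction
in the other direction is part of Theorem~\ref{fv}.
\end{proof}

\end{document}
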